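\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\lcp}{lcp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Small-Space Multiple-Pattern Matching\\with Three Scans per Block}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischer, Gagie, Gawrychowski and Kociumaka showed that the leftmost occurrences of $s$ patterns of total length $m$ in a text of length $n$ can be found, with high probability, in $\Oh(n\log n+m)$ time and $\Oh(s)$ working space. We give a simpler proof. Within a block of text, a long pattern is located by looking for its prefix, then for its suffix, and then for its prefix again. This works whether or not the pattern is periodic, so no period is ever computed and no cases are distinguished. We also obtain shorter proofs of the extension to longest occurring prefixes and of the application to LZ77: a text whose optimal parse has $z$ phrases can be parsed into at most $(1+\eps)z$ phrases in $\Oh(\eps^{-1}n\log n)$ time and $\Oh(z)$ space.
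\end{abstract}

\section{Introduction}\label{sec:intro}

In multiple-pattern matching we are given a text of length $n$ and $s$ patterns of total length $m$, and we ask where each pattern first occurs. The Aho--Corasick automaton~\cite{AC} answers this quickly, but it occupies $\Theta(m)$ words. A sliding Karp--Rabin fingerprint~\cite{KR} needs only $\Oh(s)$ words, but one pass serves only one pattern length. Fischer, Gagie, Gawrychowski and Kociumaka~\cite{FGGK} proved that $\Oh(s)$ words and $\Oh(n\log n+m)$ time suffice for arbitrary lengths when the input is in read-only memory. We know of no other proof of their theorem. The streaming algorithms of Clifford et al.~\cite{CFPSS} and of Golan and Porat~\cite{GP} work in a more restrictive model and use a logarithmic factor more space.

The difficult patterns in~\cite{FGGK} are those longer than $s$. Each is represented by an overlapping prefix and suffix, and every occurrence of the prefix triggers a test of the suffix. A periodic prefix may trigger too many tests. The patterns are therefore divided into three classes according to their periods, which are computed with a constant-space string matcher. One class is processed directly, one on the reversed text, and one by filtering occurrences with the help of the periodicity lemma. A separate treatment of periodic patterns also appears in later work on small-space matching, such as~\cite{BCS}.

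We show that here it is unnecessary. In a block of starting positions, take the first position where the prefix fits, move forward to the first where the suffix fits, and move forward again to the first where the prefix fits. If we are still in the block, then the second position is the leftmost occurrence; otherwise the block has none. Alternating successor queries is a standard way to intersect sorted lists (see, e.g.,~\cite{DLM}). Our contribution is that three queries always suffice, for the elementary reason given in Lemma~\ref{lem:between}.

From~\cite{FGGK} we keep the length threshold $s$, the geometric grouping of lengths, and the representation by a prefix and a suffix. For short patterns, \cite{FGGK} builds a suffix tree of every block and traverses it together with a trie of the patterns. We instead perform one binary search per text position. This is the fat binary search of Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV}, and we include its short proof.

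The application in~\cite{FGGK} is a $(1+\eps)$-approximation of the LZ77 parse~\cite{ZL} in $\Oh(z)$ space, where $z$ is the number of phrases. Gagie~\cite{Gagie} had obtained $\Oh(z/\eps)$ phrases in $\Oh(n^{1+\eps})$ time. More recent algorithms~\cite{Ellert,EN} use space close to the size of the packed text. We reprove the bound of~\cite{FGGK} as well. The dyadic decomposition and the final greedy refinement are theirs, but a single merging rule replaces their chains and their two merging phases.

\paragraph{Structure of the paper.}
Sect.~\ref{sec:prelim} collects standard tools. Sects.~\ref{sec:short} and~\ref{sec:long} treat short and long patterns, and they complete the proof of the main result, Thm.~\ref{thm:main}. The remaining sections recover the other results: longest occurring prefixes (Sect.~\ref{sec:prefix}), Las Vegas versions (Sect.~\ref{sec:lv}), and LZ77 (Sect.~\ref{sec:lz}).

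\paragraph{Model of computation.}
We use the model of~\cite{FGGK}: a word RAM with words of $\Omega(\log N)$ bits, where $N=n+m$, and an integer alphabet of size $\sigma=N^{\Oh(1)}$. The input is read-only and does not count towards the space, which is measured in words. Outside Sect.~\ref{sec:lv} the algorithms are Monte Carlo, with error probability at most $N^{-c}$ for any desired constant $c$.

\section{Preliminaries}\label{sec:prelim}

Strings are indexed from $0$, and $w[i..j)$ denotes the fragment $w[i]\cdots w[j-1]$. The text is $T$, its suffixes are $T_i=T[i..n)$, and the patterns $P_1,\dots,P_s$ are non-empty. A string \emph{occurs at} $i$ if it is a prefix of $T_i$. The length of the longest common prefix of $u$ and $v$ is $\lcp(u,v)$. An integer $p\ge1$ is a \emph{period} of $w$ if $w[k]=w[k+p]$ whenever both sides are defined. We write $\log k$ for $\log_2\max(k,2)$.

We use two standard data structures. A deterministic static \emph{dictionary} on $k$ keys, each of $\Oh(1)$ words, can be built in $\Oh(k\log k)$ time and $\Oh(k)$ space, and it answers lookups in constant time~\cite{Ruzic}. The \emph{suffix tree} of a string of length $k$ can be built in $\Oh(k\log k)$ time and $\Oh(k)$ space~\cite{McC}. The main theorem needs the latter only in the easy case $s>n$.

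\subsection{Fingerprints}

Fix a prime $q=N^{\Oh(1)}$ larger than $\sigma$ and $N^{c+4}$, draw $\xi\in\mathbb{Z}_q$ uniformly, and let $\Phi(w)=\sum_k w[k]\,\xi^{|w|-1-k}\bmod q$. Two distinct strings of the same length, at most $N$, have equal fingerprints with probability at most $N/q$. Thus, with probability at least $1-N^{-c}$, there is no such \emph{collision} among the fragments of $TP_1\cdots P_s$. We assume this except in Sect.~\ref{sec:lv}.

Since $\Phi(uv)=\Phi(u)\xi^{|v|}+\Phi(v)$, we can update a fingerprint in constant time when we append a letter or, given $\xi^\ell$, slide a window of length $\ell$. Likewise, after tabulating the powers of $\xi$ and the prefix fingerprints of a string in linear time and space, we get the fingerprint of any of its fragments in constant time. A \emph{scan} is the following form of Karp--Rabin matching.

\begin{lemma}\label{lem:scan}
Let $J$ be an interval of positions and let $\ell\ge1$. Given $k$ queries $(\Phi(W),y)$ with $|W|=\ell$ and $y\in J$, we can find for each the first position $i\ge y$ in $J$ at which $W$ occurs, if there is one, in $\Oh(\ell+|J|+k\log k)$ total time and $\Oh(k)$ space.
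\end{lemma}

\begin{proof}
Sort the queries by $y$, and build a dictionary that associates an empty list with each distinct query fingerprint. Slide a window $T[i..i+\ell)$ over $i\in J$. At position $i$, first put every query with $y=i$ on its list. Then look up the fingerprint of the window, answer all queries on its list with $i$, and empty that list. Each query is inserted once and removed at most once.
\end{proof}

\subsection{Tries}

The nodes of the \emph{compacted trie} of a set of strings are the empty string, the strings themselves, and their pairwise longest common prefixes. The parent of a node is the longest node that is a proper prefix of it. Every node counts as its own ancestor. For $s$ strings of total length $m$ there are $\Oh(s)$ nodes, each stored as a pointer and a length, and the edge labels have total length at most $m$.

\begin{lemma}\label{lem:trie}
The compacted trie, with children in sorted order, can be built in $\Oh(m+s\log s)$ time and $\Oh(s)$ space.
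\end{lemma}

\begin{proof}
Sort the strings by multikey quicksort~\cite{BS}: a group with a known common prefix is split three ways around the median of the next letters, where the end of a string counts as the smallest letter. A split costs constant time per string, and each string either advances by one letter or moves to a group at most half as large. Then insert the strings in sorted order, each by a letter-by-letter walk down the rightmost path.
\end{proof}

\section{Short Patterns}\label{sec:short}

Assume that $s\le n$, and build the compacted trie of the patterns of length at most $s$. For each text position $i$ we will find the longest node $u_i$ that occurs at $i$. This is enough, because the nodes occurring at $i$ are exactly the ancestors of $u_i$: we store at each node $u$ the least $i$ with $u_i=u$, and at the end we take minima over subtrees.

For a node $v$ with parent $w$, let $h$ be the unique integer in $(|w|,|v|]$ that is divisible by the largest power of two. The \emph{handle} of $v$ is $v[0..h)$. Handles are distinct, as they end on distinct edges. One traversal of the trie yields the fingerprints of all nodes and handles in $\Oh(m)$ time. We build a dictionary that maps the length and fingerprint of each handle to its node.

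\begin{lemma}[fat binary search~\cite{BBPV}]\label{lem:fat}
Given constant-time access to the fingerprints of the prefixes of $T_i$ of length at most $s$, we can find $u_i$ in $\Oh(\log s)$ time.
\end{lemma}

\begin{proof}
Start with $u$ at the root, and let $t$ run through the powers of two not exceeding $s$, in decreasing order. In step $t$, let $h$ be the least multiple of $t$ greater than $|u|$. If $T[i..i+h)$ is the handle of a node $v$, and $v$ occurs at $i$, set $u:=v$. This test takes constant time, and it fails if $h>\min(s,n-i)$.

Clearly $u$ is always an ancestor of $u_i$. We claim that after step $t$ the interval $(|u|,|u_i|]$ contains no multiple of $t$; for $t=1$ this gives $u=u_i$. Before the step, the interval contains no multiple of $2t$, by induction or, in the first step, because $2t>s$. So it contains at most one multiple of $t$. If it contains none, the claim holds, since $|u|$ never decreases. Otherwise that multiple is $h$. Let $v$ be the first node on the path from $u$ to $u_i$ with $|v|\ge h$. Then $h$ is the only multiple of $t$ on the edge entering $v$, so $T[i..i+h)$ is the handle of $v$. The step sets $u:=v$, which removes $h$ from the interval.
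\end{proof}

We process the positions in blocks $[y,y+s)$. For each block, $\Oh(s)$ time and space give access to the fingerprints of all fragments of $T[y..\min(y+2s,n))$. Since $s\log s\le n\log s$, we have proved the following.

\begin{theorem}\label{thm:short}
If $s\le n$, the leftmost occurrences of all patterns of length at most $s$, and of all nodes of their trie, can be found in $\Oh(n\log s+m)$ time and $\Oh(s)$ space.
\end{theorem}

\section{Long Patterns}\label{sec:long}

Let $P$ be a pattern of length $\ell+\delta$ with $0\le\delta\le\ell$, and let $\alpha$ and $\beta$ be its prefix and suffix of length $\ell$. We say that $\alpha$ \emph{fits} at $i$ if it occurs at $i$, and that $\beta$ \emph{fits} at $i$ if it occurs at $i+\delta$. Thus $P$ occurs at $i$ exactly when both fit there.

\subsection{Three Scans per Block}

\begin{lemma}\label{lem:between}
Let $a\le b\le c$ and $c-a\le\ell-\delta$. If $\alpha$ fits at $a$ and at $c$, and $\beta$ fits at $b$, then $P$ occurs at $b$.
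\end{lemma}

\begin{proof}
Let $p=c-a$. The case $p=0$ is trivial. Otherwise, the two occurrences of $\alpha$ show that $T[a..c+\ell)$ has period $p$. Hence so do its fragments $\alpha$ and $W=T[b..b+\ell)$. As $\beta$ fits at $b$, the last $\ell-\delta\ge p$ letters of $W$ agree with those of $\alpha$. A string of a given length with period $p$ is determined by its last $p$ letters. So $W=\alpha$, that is, $\alpha$ fits at $b$ too.
\end{proof}

\begin{lemma}\label{lem:block}
Let $d=\ceil{\ell/2}$ and let $I$ be an interval of at most $d$ positions. Consider at most $s$ patterns with lengths in $[\ell,\ell+d]$, each given by its length, $\Phi(\alpha)$ and $\Phi(\beta)$. We can find for each its leftmost occurrence starting in $I$, if there is one, in $\Oh(\ell+s\log s)$ total time and $\Oh(s)$ space.
\end{lemma}

\begin{proof}
For each pattern $P$, compute in turn
\begin{align*}
a&=\text{the first position in $I$ where $\alpha$ fits},\\
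b&=\text{the first position $\ge a$ in $I$ where $\beta$ fits},\\
c&=\text{the first position $\ge b$ in $I$ where $\alpha$ fits}.
\end{align*}
Report $b$ if all three exist, and report nothing otherwise.

If $P$ occurs at some $e\in I$, then both $\alpha$ and $\beta$ fit at $e$, so all three positions exist and $a\le b\le c\le e$. Conversely, if all three exist, then $c-a\le d-1\le\ell-d\le\ell-\delta$, so $P$ occurs at $b$ by Lemma~\ref{lem:between}. The answer is therefore correct.

Each of the three lines is one scan (Lemma~\ref{lem:scan}), shared by all the patterns, over the interval $I$ extended by $d$ positions to the right. The queries of a pattern are $(\Phi(\alpha),\min I)$, $(\Phi(\beta),a+\delta)$ and $(\Phi(\alpha),b)$, and we subtract $\delta$ from the answer to the second.
\end{proof}

\subsection{Summary}

Define the \emph{levels} $\ell_0=s$ and $\ell_{k+1}=\ell_k+\ceil{\ell_k/2}$, and use those with $\ell_k<n$. At level $\ell=\ell_k$ we cut the text positions into $\Oh(n/\ell)$ blocks of at most $\ceil{\ell/2}$ positions. Since $\ell_k\ge(3/2)^ks$, for $s\le n$ one call to Lemma~\ref{lem:block} per block and level takes total time
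\begin{equation}\label{eq:sum}
\sum_{k:\ \ell_k<n}\Oh\Bigl(n+\frac{n}{\ell_k}\,s\log s\Bigr)=\Oh(n\log n+n\log s)=\Oh(n\log n).
\end{equation}
We can now prove the main theorem of~\cite{FGGK}.

\begin{theorem}\label{thm:main}
The leftmost occurrences of $s$ patterns of total length $m$ in a text of length $n$ can be found in $\Oh(n\log n+m)$ time and $\Oh(s)$ space.
\end{theorem}

\begin{proof}
If $s>n$, there is room for the suffix tree of $T$. Label each of its nodes with its leftmost occurrence, store the edges in a dictionary keyed by parent and first letter, and read each pattern down from the root.

Let $s\le n$. Thm.~\ref{thm:short} handles the patterns of length at most $s$, and patterns longer than $n$ do not occur. Every other pattern has its length in $(\ell_k,\ell_{k+1}]$ for exactly one level $\ell_k<n$. At each level, compute $\Phi(\alpha)$ and $\Phi(\beta)$ for its patterns, apply Lemma~\ref{lem:block} to the blocks from left to right, and keep the first position reported for each pattern. The pattern fingerprints take $\Oh(m)$ time in total, and~\eqref{eq:sum} bounds the rest.
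\end{proof}

\section{Computing Longest Occurring Prefixes}\label{sec:prefix}

Now every pattern $P_j$ comes with a bound $r_j<n$. We want the length $L_j^*=\max_{0\le i\le r_j}\lcp(P_j,T_i)$ and a position attaining it. If $r_j<0$, we put $L_j^*=0$ and discard the pattern. If $s>n$, we read $P_j$ down the suffix tree for as long as the leftmost occurrence of the prefix read is at most $r_j$. So assume $s\le n$.

\paragraph{Short prefixes.}
We first compute $\min(L_j^*,s)$. Apply Thm.~\ref{thm:short} to the patterns truncated to at most $s$ letters, which we call $Q_j$. Walking up from $Q_j$, find its longest ancestor $w_j$ whose leftmost occurrence is at most $r_j$. If $w_j=Q_j$, we are done with this pattern. Otherwise let $y_j$ be the child of $w_j$ on the path to $Q_j$.

For a position $i$, let $v_i$ be the child of $u_i$ whose edge begins with $T[i+|u_i|]$, if there is one. It is found by binary search among the children. Since $y_j$ occurs at no $i\le r_j$, for such $i$ we have $\lcp(Q_j,T_i)>|w_j|$ exactly when $v_i=y_j$, and in that case $\lcp(Q_j,T_i)=\lcp(y_j,T_i)$.

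We therefore pass over the text a second time. Every non-root node $v$ keeps a \emph{record}, consisting of a prefix of $v$, its fingerprint, and a position where it occurs. Initially this prefix is the parent of $v$, with its leftmost occurrence, if any. At position $i$ we test by fingerprints whether the record of $v_i$ occurs at $i$. If it does, we extend it letter by letter as far as possible, and we set its position to $i$ if it has grown. Just after position $r_j$, the record of $y_j$ is the answer for $Q_j$. Records grow by at most $m$ letters in total. Including the sorting of the bounds $r_j$, the time is $\Oh(n\log s+m)$.

\paragraph{Long prefixes.}
The next fact shows that a match can improve only twice within a block.

\begin{fact}\label{fct:twice}
Let $Q$ be a string and $\lambda(i)=\lcp(Q,T_i)$. If $a<b<c\le a+\lambda(a)$, then $\lambda(b)$ and $\lambda(c)$ cannot both exceed $\lambda(a)$.
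\end{fact}

\begin{proof}
Suppose they do, and put $L=\lambda(a)$ and $p=c-b$. Then $Q[0..L+1)$ occurs at $b$ and at $c$, so both it and $T[b..c+L+1)$ have period $p$. The latter fragment contains the positions $a+L\ge c$ and $a+L-p\ge b$. Hence
\[T[a+L]=T[a+L-p]=Q[L-p]=Q[L],\]
contradicting $\lambda(a)=L$.
\end{proof}

We go through the levels in increasing order, maintaining a length $L_j$ and a position at most $r_j$ where $P_j[0..L_j)$ occurs. The invariant is that $L_j=\min(L_j^*,\ell_k)$ at the start of level $\ell=\ell_k$. Only patterns with $L_j=\ell<|P_j|$ can improve. For each of them, let $Q$ be $P_j$ truncated to at most $\ell_{k+1}$ letters. In every block $I$ we do the following \emph{twice}, for all these patterns together:
\begin{quote}
If $L_j<|Q|$, find the leftmost occurrence $i\in I$ of $Q[0..L_j+1)$ by Lemma~\ref{lem:block}. If it exists and $i\le r_j$, store $i$ and increase $L_j$ letter by letter until it equals $\lcp(Q,T_i)$.
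\end{quote}
Afterwards no position $c\le r_j$ in $I$ has $\lambda(c)>L_j$. Indeed, such a $c$ would have made both attempts succeed, at positions $a$ and $b$ with $\ell<\lambda(a)<\lambda(b)<\lambda(c)$. As the occurrences found are leftmost in $I$, we would have $a<b<c<a+\ell$, contrary to Fact~\ref{fct:twice}. This proves the invariant.

Lemma~\ref{lem:block} needs the fingerprints of the first and last $\ell$ letters of $Q[0..L_j+1)$. The first is fixed during the level, and the second slides as $L_j$ grows. Initializing them and increasing $L_j$ costs $\Oh(\ell)$ per level, which sums to $\Oh(|P_j|)$ over the levels $\ell<|P_j|$. All other work is bounded by~\eqref{eq:sum}.

\begin{theorem}\label{thm:prefix}
Given bounds $r_1,\dots,r_s$, we can find for every $j$ the longest prefix of $P_j$ that occurs at a position at most $r_j$, together with such a position, in $\Oh(n\log n+m)$ total time and $\Oh(s)$ space.
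\end{theorem}

\section{Las Vegas Algorithms}\label{sec:lv}

As in~\cite{FGGK}, the answers can be certified within the same bounds. We add checks that fail only if there is a collision, and we restart when one fails. For Thm.~\ref{thm:main}, it suffices to ensure that every occurring pattern is reported at or before its leftmost occurrence, and then to verify each report letter by letter.

For long patterns this holds already. A scan never skips a true occurrence, so the inequalities $a\le b\le c\le e$ in Lemma~\ref{lem:block} survive collisions.

For short patterns, we check that the dictionary keys are distinct, and we certify that every node occurring at $i$ is an ancestor of the computed node $u_i$. In each block $[y,y+s)$, let $\rho(v)$ be the least $i$ in the block such that $v$ is an ancestor of $u_i$, if there is one. We check that
\begin{enumerate}[(a)]
\item $\lcp(T_i,T_{\rho(u_i)})\ge|u_i|$ for every $i$ in the block;
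\item $\lcp(T_{\rho(v)},T_{\rho(w)})\ge|w|$ and $T[\rho(v)+|w|]=v[|w|]$ whenever $\rho(v)$ exists and $w$ is the parent of $v$;
\item for every $i$ in the block, the child $v_i$ from Sect.~\ref{sec:prefix}, if it exists, fails the fingerprint test at $i$.
\end{enumerate}
This takes $\Oh(s\log s)$ time per block. The $\lcp$ tests are done exactly, on the suffix tree of $T[y..\min(y+2s,n))$, which supports constant-time lowest common ancestor queries after linear preprocessing~\cite{BF}. By (a), (b) and induction up the trie, $\lcp(T_i,T_{\rho(v)})\ge|v|$ for all ancestors $v$ of $u_i$. So (b) gives $T[i+|w|]=u_i[|w|]$ for all proper ancestors $w$ of $u_i$. Thus the path to a node occurring at $i$ cannot branch off above $u_i$, and by (c) it cannot continue below $u_i$.

To certify Thm.~\ref{thm:prefix}, find the leftmost occurrences of $P_j[0..L_j)$ and, if $L_j<|P_j|$, of $P_j[0..L_j+1)$ with the Las Vegas algorithm. Check that only the former is at most $r_j$, and output it.

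\section{Approximating LZ77 in Small Space}\label{sec:lz}

A fragment $T[x..y)$ is \emph{previous} if it also occurs at a position smaller than $x$. A \emph{phrase} is a non-empty previous fragment or a single letter. The LZ77 parse factorizes $T$ greedily into longest possible phrases, and $z$ is their number. A non-empty part of a phrase is again a phrase. So, by induction on $k$, the $k$-th phrase of the greedy factorization of any fragment of $T$ ends no earlier than the $k$-th phrase of any other factorization of that fragment. In particular, the greedy one has the fewest phrases.

\subsection{7-Approximation Algorithm}

Call an interval $[x,y)$ \emph{fresh} unless it lies within $[0,n)$ and $T[x..y)$ is previous. An interval that contains a fresh interval is fresh.

\subsubsection{The merging rule.}
We describe a factorization by its \emph{cuts}, which are initially $0,1,\dots,n$. For each power of two $t<n$, in increasing order, round $t$ applies the following rule to every odd multiple $p<n$ of $t$:
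\begin{quote}
Let $g<p<h$ be the cuts adjacent to $p$. Delete $p$ unless both $[g,g+2t)$ and $[h-2t,h)$ are fresh.
\end{quote}
During round $t$, both $p-t$ and $\min(p+t,n)$ are still cuts, so the applications of the rule are independent and $h-g\le2t$. Hence both tested intervals contain $[g,h)$, and a deletion creates a phrase. A cut that survives its round is final.

\begin{lemma}\label{lem:seven}
The final factorization has at most $7z$ phrases.
\end{lemma}

\begin{proof}
Let $T[x..y)$ be an LZ77 phrase. It suffices to show that at most six final cuts lie strictly between $x$ and $y$. Let $p$ be one of them other than the first and the last, and let $t$ be its round. When $p$ was examined, its neighbours satisfied $x<g<h<y$. Both tested intervals were fresh, so neither lies within $[x,y)$. This means that $g+2t>y$ and $h-2t<x$, whence $y-x<4t$. Thus $p$ is a multiple of the least power of two exceeding $(y-x)/4$, and at most four such multiples lie between $x$ and $y$.
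\end{proof}

\subsubsection{Implementation.}
A \emph{dyadic} interval has the form $[kt,(k+1)t)$, where $t$ is a power of two and $0\le kt<n$. If the dyadic interval $[p-t,p+t)$ is not fresh, then $p$ is deleted. Indeed, by induction on $t$ all cuts strictly between $p-t$ and $p$ have been deleted already, so this is the first interval tested. We only need to examine the remaining $p$.

Every fresh dyadic interval contains the last position of some LZ77 phrase, since otherwise it would lie inside a previous fragment. So a family of disjoint fresh dyadic intervals has at most $z$ members.

We first make a top-down pass, as in~\cite{FGGK}. Start with the shortest dyadic interval containing $[0,n)$, which is fresh, and at each length test the dyadic halves of the fresh intervals just found. Besides the intervals of the current length, keep only the left endpoints of the fresh intervals that have no fresh dyadic half. Call these endpoints \emph{seeds}. They come from disjoint intervals, so there are at most $z$ of them, and every fresh interval $[p-t,p+t)$ contains one.

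Then we run the rounds, storing the sorted lists of seeds and of surviving cuts. Round $t$ examines only those $p$ for which $[p-t,p+t)$ contains a seed. The neighbour $g$ is the larger of $p-t$ and the last surviving cut before $p$. The neighbour $h$ is the smaller of $\min(p+t,n)$ and the first surviving cut after $p$. By Lemma~\ref{lem:seven}, these are found for all examined $p$ in $\Oh(z)$ time and space by merging lists.

In both passes, for each $t$ we test $\Oh(\min(z,n/t))$ intervals of a common length $t$ or $2t$. A fragment $T[x..y)$ is previous exactly when its first occurrence is before $x$. So computing the fingerprints and making one scan of $T$ answers all these tests in $\Oh(n+(n/t)\log n)$ time and $\Oh(z)$ space. Summing over the powers of two $t$ gives $\Oh(n\log n)$ time.

\subsection{Approximation Scheme}

The last step follows~\cite{FGGK}. Group the phrases just computed into $B$ segments of $k=\ceil{7/\eps}$ consecutive phrases, the last segment possibly having fewer. Then $B-1<7z/k\le\eps z$.

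Factorize all segments greedily, in parallel. One call to Thm.~\ref{thm:prefix} finds the next phrase of every segment, together with an earlier occurrence. The pattern is the unparsed remainder $T[x..y)$ of the segment, its bound is $x-1$, and an answer of length $0$ yields a single letter. Each call involves at most $B$ patterns of total length at most $n$. As greedy factorizations are optimal, $k$ calls suffice. For the same reason, the result has no more phrases than the LZ77 parse cut at the $B-1$ segment boundaries, that is, at most $z+B-1\le(1+\eps)z$.

\begin{theorem}\label{thm:lz}
Let $T$ be a text of length $n$ whose LZ77 parse has $z$ phrases. For every $\eps\in(0,1]$, a factorization of $T$ into at most $(1+\eps)z$ phrases can be computed in $\Oh(\eps^{-1}n\log n)$ time and $\Oh(z)$ space. In particular, at most $2z$ phrases are obtained in $\Oh(n\log n)$ time.
\end{theorem}

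This algorithm also becomes Las Vegas if we use Sect.~\ref{sec:lv} and verify, in $\Oh(n)$ time per scan of $T$, the earlier occurrences that the scan reports.

\end{document}
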